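\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\advance\hoffset-20mm \advance\textwidth41mm

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\def\PP{{\mathbb P}}
\def\KK{{\mathbb K}}
\def\GG{{\mathbb G}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\gg{\mathfrak{g}}
\def\fa{\mathfrak{a}}
\def\mm{\mathfrak{m}}
\def\CO{{\mathcal O}}
\def\CI{{\mathcal I}}
\def\CN{{\mathcal N}}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\sloppy
\title[Large orbits and additive actions]
{Large orbits and additive actions on singular projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

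\begin{abstract}
Let $X$ be an irreducible projective subvariety of codimension $c\ge 1$ in its linear span, and let $s$ be the dimension of its singular locus. We prove that either $X$ is a complete intersection of quadrics, or all orbits on $X$ of its group of projective automorphisms have dimension less than $35(c+s+1)$. The bound depends neither on the dimension nor on the degree of $X$. It follows that, apart from cones and complete intersections of quadrics, the group has dimension $O((c+s+1)^2)$. Both orders of growth are optimal. We also classify the subvarieties with an additive action in the sharp range $\dim X>2(c+s+1)$ and determine when the action is unique.
\end{abstract}
\maketitle

\section*{Introduction}

We work over an algebraically closed field $\KK$ of characteristic zero. The aim of this paper is to show that a projective variety can have many projective automorphisms only if it has large codimension, or a large singular locus, or is a complete intersection of quadrics.

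Our starting point is the theory of additive actions, that is, of effective actions of the vector group $\GG_a^n$ with an open orbit. Brendan Hassett and Yuri Tschinkel~\cite{HT} related such actions to finite-dimensional local algebras. Elena Sharoiko~\cite{Sh} showed that a smooth quadric carries exactly one of them. Ivan Arzhantsev and Andrey Popovskiy~\cite{AP} described additive actions on all hypersurfaces by invariant multilinear forms, and observed that in degree at least three these hypersurfaces are singular. By the results of Arzhantsev and Yulia Zaitseva~\cite{AZ} and of Ivan Beldiev~\cite{Bel}, an additive action on a hypersurface is unique exactly when the hypersurface is not a cone. In higher codimension, many examples are given by the Euler-symmetric varieties of Baohua Fu and Jun-Muk Hwang~\cite{FH}. Zhijun Luo~\cite{Luo} determined which of them are complete intersections, and showed that these are cut out by quadrics.

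That symmetry forces singularities is a classical principle. Hideyuki Matsumura and Paul Monsky~\cite{MM} proved that a smooth hypersurface of degree at least three has finitely many projective automorphisms. Olivier Benoist~\cite{Ben} did the same for smooth complete intersections other than linear spaces and quadrics. Andrew du Plessis and C.~T.~C.~Wall~\cite{PW} studied hypersurfaces with isolated singularities and infinitely many symmetries. Beyond complete intersections one meets the conjecture of Robin Hartshorne~\cite{Ha}. Applied to a general linear section, it predicts that an $n$-dimensional subvariety of codimension $c$ with an $s$-dimensional singular locus is a complete intersection as soon as $n>2c+s+1$.

We obtain a quantitative form of this principle for all irreducible subvarieties and all groups. Namely, \emph{if a group of projective transformations preserves $X$ and has an orbit of dimension at least $35(c+s+1)$ on $X$, then $X$ is a complete intersection of quadrics}. In particular, the conclusion of Hartshorne's conjecture holds for every orbit closure with $n\ge 35(c+s+1)$. To our knowledge, a linear bound of this kind is new already for hypersurfaces. For additive actions we replace $35$ by the optimal constant $2$ and find all the varieties.

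The proof rests on an inequality between polar degrees. Polar varieties were used to study varieties invariant under one vector field by Marcio Soares~\cite{So}; here we use many vector fields at once. The inequality bounds the Chern roots of the normal bundle. Regarding these roots as algebraic integers is a well-known device in small codimension, see~\cite{BV,Ran}. For the use of lines and of Faltings' criterion in this context, see the work of Paltin Ionescu and Francesco Russo~\cite{IR}.

Section~\ref{sec1} contains the notation, the quoted results, and the basic example. The inequality for polar degrees is proved in Section~\ref{sec2}, and the Chern roots are computed in Section~\ref{sec3}. In Section~\ref{sec4} we deduce the main result (Theorem~\ref{main}) and a bound on the dimension of the automorphism group (Theorem~\ref{dimbound}). Additive actions are classified in Section~\ref{sec5} (Theorem~\ref{additive}).

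\section{Automorphisms of projective subvarieties}
\label{sec1}

Everywhere below, $X\subsetneq\PP^N=\PP(V)$ is an irreducible closed subvariety that spans $\PP^N$, and $\widehat X\subseteq V$ is its affine cone. We put
$$
n=\dim X,\qquad c=N-n,\qquad s=\dim\Sing X,\qquad t=c+s+1,\qquad m=n-s-1,
$$
where $s=-1$ if $X$ is smooth. Note that $t\ge c\ge 1$.

\begin{definition}
We denote by $\Lin(X)$ the group of automorphisms of $\PP^N$ preserving $X$, and by $r=r(X)$ the largest dimension of a $\Lin(X)$-orbit on $X$.
\end{definition}

Let $\gg\subseteq\mathfrak{gl}(V)$ be the Lie algebra of the stabilizer of $\widehat X$. Then $\dim\gg=\dim\Lin(X)+1$, and the maximum of $\dim\gg x$ over $x\in\widehat X$ equals $r+1$.

We use the theorems of Bertini and Kleiman, and the connectedness of an intersection of fewer than $M$ hypersurfaces in $\PP^M$. We also need the following results. In (A)--(D), the variety $Y\subsetneq\PP^M$ is smooth and irreducible.

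\begin{enumerate}
\item[(A)] (Zak, \cite[Chapter~I, Corollary~1.8]{Zak}) If $Y$ spans $\PP^M$, then a hyperplane is tangent to $Y$ along a set of dimension at most $M-\dim Y-1$.
\item[(B)] (Barth--Larsen, \cite[Section~3.2]{La}) If $\KK=\CC$, then the restriction $H^i(\PP^M,\ZZ)\to H^i(Y,\ZZ)$ is an isomorphism for $i\le 2\dim Y-M$.
\item[(C)] (Mori, \cite[Theorem~V.1.6]{Ko}) If $-K_Y$ is ample, then every point of $Y$ lies on a rational curve of anticanonical degree at most $\dim Y+1$.
\item[(D)] (Faltings, \cite{Fa}) If $Y$ is a scheme-theoretic intersection of at most $M/2$ hypersurfaces, then $Y$ is a complete intersection.
\item[(E)] (B\'ezout inequality, \cite[Section~12.2]{Fu}) On a projective variety of dimension $p$, sections of $p$ globally generated line bundles $L_1,\ldots,L_p$ have at most $L_1\cdots L_p$ isolated common zeros.
\end{enumerate}

Suppose that $m\ge 1$. From now on $Y\subseteq\PP^{m+c}$ denotes the section of $X$ by $s+1$ general hyperplanes. It is smooth, irreducible, of dimension $m$, and spans $\PP^{m+c}$. Applying (A) to $Y$, we get the following statement.

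\begin{lemma} \label{tang}
If $m\ge 1$, then the smooth points of $X$ at which a given hyperplane is tangent to $X$ form a set of dimension at most $c+s$.
\end{lemma}

\begin{definition}
An \emph{additive action} on $X$ is a subgroup of $\Lin(X)$ that is isomorphic to $\GG_a^n$ and has an open orbit on $X$. Two such actions are \emph{equivalent} if they are conjugate in $\Lin(X)$.
\end{definition}

The next example, the Euler-symmetric varieties of rank two~\cite{FH,Luo}, explains the special role of quadrics.

\begin{example} \label{Xq}
Let $W$ and $Z$ be vector spaces of dimensions $n$ and $c$. Let $q\colon W\to Z$ be a quadratic map with linearly independent components $q_1,\ldots,q_c$, and write $q(w,w')$ for its polarization. Denote by $X_q\subseteq\PP(\KK\oplus W\oplus Z)$ the closure of the set of points $[1:w:q(w)]$. It carries the additive action
$$
a\cdot[x_0:w:z]=[x_0:w+x_0a:z+2q(w,a)+x_0q(a)],\qquad a\in W.
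$$
If the zero set of $q$ has codimension $c$ in $W$, then $X_q$ is the complete intersection
\begin{equation} \label{eqXq}
x_0z_1=q_1(w),\quad\ldots,\quad x_0z_c=q_c(w).
\end{equation}
Indeed, the scheme (\ref{eqXq}) coincides with $X_q$ where $x_0\ne 0$, and it meets the hyperplane $x_0=0$ in dimension $n-1$. So it is an irreducible and generically reduced complete intersection, hence reduced.

If $q=0$ is a smooth complete intersection in $\PP(W)$, then the Jacobian criterion gives $\Sing X_q\subseteq\PP(Z)$. Thus $s\le c-1$, while $r=n$ can be arbitrarily large.
\end{example}

\section{Polar degrees}
\label{sec2}

The conormal variety $\Con\subseteq\PP(V)\times\PP(V^*)$ is the closure of the set of pairs $(x,y)$, where $x$ is a smooth point of $X$ and the hyperplane $y$ is tangent to $X$ at $x$. It is irreducible of dimension $N-1$. Let $h$ and $\eta$ be the hyperplane classes of the two factors. The \emph{polar degrees} of $X$ are the non-negative integers
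$$
\delta_k=h^{n-k}\eta^{k+c-1}\cdot[\Con],\qquad 0\le k\le n.
$$

\begin{proposition} \label{polar}
For $n-r\le k\le n$ we have
$$
\delta_k\le\binom{r+1}{n-k+1}\,\delta_{n-r}.
$$
\end{proposition}

\begin{proof}
We may assume that $\delta_k>0$. Put $l=n-k+1$, so that $1\le l\le r+1$. Choose $A_0,\ldots,A_r\in\gg$ and a dense open set $X^\circ$ of smooth points of $X$ on which $A_0x,\ldots,A_rx$ are linearly independent. Let $\Con^\circ$ be the part of $\Con$ over $X^\circ$. For $x\in X^\circ$ the subspace
$$
\Pi_x=\{y\in\PP(V^*)\,:\,y(A_0x)=\ldots=y(A_rx)=0\}
$$
has codimension $r+1$. Since the vectors $A_ix$ are tangent to $\widehat X$, we have $y\in\Pi_x$ for all $(x,y)\in\Con^\circ$.

Take general linear subspaces $H\subseteq\PP(V)$ of codimension $l-1$ and $L\subseteq\PP(V^*)$ of dimension $l$. The set $\Sigma=\Con\cap(H\times L)$ consists of $\delta_k$ points, and all of them lie in $\Con^\circ$. We claim that
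\begin{equation} \label{single}
L\cap\Pi_x=\{y\}\quad\text{for all }(x,y)\in\Sigma.
\end{equation}
The quadruples $(x,y,H,L)$ with $(x,y)\in\Con^\circ\cap(H\times L)$ form an irreducible variety, whose dimension equals that of the space of pairs $(H,L)$. The condition $L\cap\Pi_x=\{y\}$ is open on this variety, and it is non-empty because $l\le r+1$. So the quadruples that violate it do not dominate the space of pairs. This proves~(\ref{single}).

Now consider
$$
\Gamma=\{(x,y,y')\in\Con\times L\,:\,x\in H,\ \ y'(A_0x)=\ldots=y'(A_rx)=0\},
$$
and let $\Gamma^\circ$ be its part over $X^\circ$. The triples with $(x,y)\in\Con^\circ$ and $y'\in\Pi_x$ form an irreducible variety of dimension $2N-r-2$. By Kleiman's theorem, the conditions $x\in H$ and $y'\in L$ lower the dimension by $(l-1)+(N-l)$. Hence $\dim\Gamma^\circ=b$, where $b=N-r-1$.

Pull back to $\Gamma^\circ$, by means of the coordinate $y$, the system of hyperplanes containing $L$. By~(\ref{single}), its base locus consists of the $\delta_k$ points $(x,y,y)$ with $(x,y)\in\Sigma$. Therefore $b$ general members of the system meet $\Gamma^\circ$ in a finite set containing these points.

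Let $\zeta$ be the hyperplane class of $L$. We have found on $\Con\times L$ at least $\delta_k$ isolated common zeros of $l-1$ sections of class $h$, of $r+1$ sections of class $h+\zeta$, and of $b$ sections of class $\eta$. The number of sections is $N-1+l=\dim(\Con\times L)$. By (E),
$$
\delta_k\le h^{l-1}(h+\zeta)^{r+1}\eta^b\cdot[\Con\times L]
=\binom{r+1}{l}h^r\eta^b\cdot[\Con]=\binom{r+1}{l}\delta_{n-r}.
\qedhere
$$
\end{proof}

For a hypersurface of degree $d$ one has $\delta_k=d(d-1)^k$ for $k\le m$. Taking $k=m$, we obtain a quantitative version of the result of~\cite{AP} on smooth hypersurfaces.

\begin{corollary}
If $X$ is a hypersurface of degree $d$ and $r\ge s+1$, then
$$
(d-1)^{r-s-1}\le\binom{r+1}{s+2}.
$$
\end{corollary}

\section{Chern roots of the normal bundle}
\label{sec3}

In this section $\KK=\CC$ and $r\ge 35t$. In particular, $m\ge r-s-1\ge 35c$.

Let $\CN$ be the normal bundle of $Y$ in $\PP^{m+c}$, and put $E=\CN(-1)$. The bundle $E$ has rank $c$ and is globally generated. The fibre of $E^*$ at a point consists of the linear forms vanishing on the embedded tangent space. By (B), we have $c_i(E)=\gamma_ih^i$ with $\gamma_i\in\ZZ$ for all $i\le c$. Define algebraic integers $\alpha_1,\ldots,\alpha_c$ and integers $\sigma_k$ by
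$$
P(z)=\sum_{i=0}^c(-1)^i\gamma_iz^i=\prod_{i=1}^c(1-\alpha_iz),
\qquad \frac{1}{P(z)}=\sum_{k\ge 0}\sigma_kz^k.
$$
Since $Y$ is a transversal section of $X$, the part of $\Con$ over $Y$ is the bundle of lines in $E^*$. Thus the polar degrees are given by Segre classes:
\begin{equation} \label{segre}
\delta_k=\sigma_k\deg X\qquad\text{for }0\le k\le m.
\end{equation}

The proof of the first lemma is in the spirit of Tur\'an's power sum method.

\begin{lemma} \label{house}
We have $|\alpha_i|<\sqrt2$ for all $i$.
\end{lemma}

\begin{proof}
Put $j=n-r$ and $\kappa=(r+1)/t\ge 35$. Then $m-c+1-j=(\kappa-1)t>0$. For $m-c<k\le m$ we have $n-k+1\le t$. So Proposition~\ref{polar} and~(\ref{segre}) give
\begin{equation} \label{tail}
\sum_{k=m-c+1}^m\sigma_k\le\sigma_j\sum_{l=0}^t\binom{r+1}{l}\le(e\kappa)^t\sigma_j,
\end{equation}
and all terms on the left are non-negative.

Let $S(z)=\sum_{k=0}^m\sigma_kz^k$. Then $PS=1+T$, where $T$ is the sum of the terms $(-1)^i\gamma_i\sigma_kz^{i+k}$ with $i\le c$ and $k\le m<i+k$. By~(\ref{tail}), for $|z|=\rho\le 1$ we have
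$$
|T(z)|\le\theta(\rho):=(e\kappa)^t\sigma_j\,\rho^{m-c+1}\prod_{i=1}^c(1+|\alpha_i|\rho).
$$

Suppose that $|\alpha_1|\ge\sqrt2$. Since $T(1/\alpha_1)=-1$ and $\theta$ is non-decreasing, we get $\sigma_j>0$ and $\theta(\rho)\ge 1$ for $1/\sqrt2\le\rho\le 1$. For these $\rho$, with finitely many exceptions, Cauchy's inequality yields
$$
\sigma_j\rho^j\le\max_{|z|=\rho}|S(z)|\le\frac{2\theta(\rho)}{\prod_i\bigl|1-|\alpha_i|\rho\bigr|}.
$$
Substitute $\rho=e^{-u}$ and put $\varphi(v)=\log\coth(|v|/2)$. Taking logarithms, we obtain
\begin{equation} \label{logs}
(\kappa-1)tu\le\log 2+t(1+\log\kappa)+\sum_{\alpha_i\ne 0}\varphi(u-\log|\alpha_i|)
\end{equation}
for almost all $u\in[0,\log\sqrt2]$.

We average~(\ref{logs}) over $0.28\le u\le 0.34$; note that $0.34<\log\sqrt2$. The function $\varphi$ is even and decreases with $|v|$. So its mean over an interval of length $0.06$ is at most its mean over $(0,0.03]$. On the latter interval $\coth(v/2)\le 2/v+v/6\le 2.001/v$, and the mean is at most
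$$
1+\log(2.001/0.03)<5.21.
$$
Dividing by $t$ and using $1\le c\le t$, we arrive at
$$
0.31(\kappa-1)\le 6.91+\log\kappa.
$$
At $\kappa=35$ the left side is $10.54$ and the right side is less than $10.47$. For $\kappa\ge 35$ the left side grows faster. This is a contradiction.
\end{proof}

\begin{lemma} \label{trace}
We have $\alpha_1+\ldots+\alpha_c=\gamma_1\ge c$.
\end{lemma}

\begin{proof}
Assume that $\gamma_1<c$. By adjunction $-K_Y=\iota h$, where $\iota=m+1-\gamma_1>(m+1)/2$. By (C), a general point $p\in Y$ lies on a line contained in $Y$. Deformation theory shows that the lines on $Y$ through $p$ form a family of dimension at least $\iota-2$. So they sweep out a set of dimension at least $\iota-1>m-c$.

Let $\ell$ be such a line. The bundle $E|_\ell$ is globally generated and its degree $\gamma_1$ is less than its rank, so it has a trivial summand. Hence $E^*|_\ell$ has a nonzero section. As $E^*$ is a subbundle of the trivial bundle of linear forms, this section is a constant linear form. It defines a hyperplane tangent to $Y$ along all of $\ell$.

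The hyperplanes tangent at $p$ form a space $\PP^{c-1}$. By (A), each of them is tangent along a set of dimension at most $c-1$. Thus the lines through $p$ sweep out a set of dimension at most $2c-2$, which contradicts $m\ge 35c$.
\end{proof}

\begin{proposition} \label{roots}
All $\alpha_i$ are equal to $1$. Consequently, the total Chern class of $\CN$ is $(1+2h)^c$.
\end{proposition}

\begin{proof}
Let $\alpha_1,\ldots,\alpha_b$ be those $\alpha_i$ that differ from $1$, and assume $b>0$. They are the roots of a monic integer polynomial, so $\prod_{i\le b}(1-\alpha_i)$ is a nonzero integer. By Lemma~\ref{trace}, their sum is at least $b$. Using Lemma~\ref{house}, we get
$$
\sum_{i=1}^b|1-\alpha_i|^2=b-2\sum_{i=1}^b\alpha_i+\sum_{i=1}^b|\alpha_i|^2<b-2b+2b=b.
$$
The inequality between the arithmetic and geometric means now gives $\prod_{i\le b}|1-\alpha_i|<1$, which is impossible.
\end{proof}

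\section{Varieties with large orbits}
\label{sec4}

It remains to turn the numerical information into equations. For this we use the Riemann--Roch theorem and Kodaira vanishing, as is done, for instance, in~\cite{Deg}.

\begin{theorem} \label{main}
Let $X\subsetneq\PP^N$ be an irreducible subvariety of codimension $c$ that spans $\PP^N$, and let $s=\dim\Sing X$. Then either $X$ is a complete intersection of $c$ quadrics, or every orbit of $\Lin(X)$ on $X$ has dimension less than $35(c+s+1)$.
\end{theorem}

\begin{proof}
By the Lefschetz principle we may take $\KK=\CC$. Assume that $r\ge 35t$, so that Proposition~\ref{roots} applies. The self-intersection formula $c_c(\CN)=(\deg Y)h^c$ gives $\deg Y=2^c$. So the degree and the Todd class of $Y$ are those of a smooth complete intersection of $c$ quadrics in $\PP^{m+c}$. By the Riemann--Roch theorem, the two varieties have the same Hilbert polynomial. Both are Fano, and Kodaira vanishing yields
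$$
h^0(Y,\CO_Y(2))=\binom{m+c+2}{2}-c.
$$
Hence there is a $c$-dimensional space $\Lambda$ of quadratic forms vanishing on $Y$. Their differentials define a map $\Lambda\otimes\CO_Y\to\CN^*(2)$. Since $c_1(\CN^*(2))=0$, its determinant vanishes either everywhere or nowhere.

Suppose that it vanishes everywhere. Then every point of $Y$ is singular on some quadric from $\PP(\Lambda)\cong\PP^{c-1}$. So one of these quadrics, say $Q$, satisfies $\dim(Y\cap\Sing Q)\ge m-c+1$. Therefore the linear space $\Sing Q$ has codimension at most $2c-1$. As $Y$ spans $\PP^{m+c}$, there is a point $p\in Y\setminus\Sing Q$. Let $\Pi$ be the span of $p$ and $\Sing Q$. The tangent hyperplane to $Q$ is constant on $\Pi\setminus\Sing Q$. It is thus tangent to $Y$ along $(Y\cap\Pi)\setminus\Sing Q$. This set has dimension at least $m-2c+2>c-1$ at $p$, contrary to (A).

So the determinant vanishes nowhere, and the scheme defined by $\Lambda$ is smooth of dimension $m$ along $Y$. Thus $Y$ is a connected component of this scheme. The scheme is connected, so $Y$ is a complete intersection of $c$ quadrics.

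We pass from $Y$ to $X$ one hyperplane at a time. Let $X'$ be an integral subvariety whose section $Y'$ by a hyperplane $f=0$ is a complete intersection of $c$ quadrics of positive dimension. Consider the exact sequences
$$
0\to\CI_{X'}(k-1)\to\CI_{X'}(k)\to\CI_{Y'}(k)\to 0,
$$
where $\CI_{Y'}$ is the ideal sheaf in the hyperplane. We have $H^1(\CI_{Y'}(k))=0$ for all $k$, and $H^1(\CI_{X'}(k))=0$ for $k\le 0$. By induction, $H^1(\CI_{X'}(k))=0$ for all $k$. So the homogeneous ideals satisfy $I(X')/fI(X')\cong I(Y')$, and $I(X')$ is generated by $c$ quadrics by Nakayama's lemma. Applying this $s+1$ times proves the theorem.
\end{proof}

\begin{corollary}
Let $X$ be an orbit closure of a connected linear algebraic group acting on $\PP^N$. If $n\ge 35(c+s+1)$, then $X$ is a complete intersection of quadrics.
\end{corollary}

Next we bound the group itself. The counting argument below resembles the one known for spaces of matrices of bounded rank, cf.~\cite{At}.

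\begin{theorem} \label{dimbound}
If $X$ is neither a cone nor a complete intersection of quadrics, then
$$
\dim\Lin(X)<665\,(c+s+1)^2.
$$
\end{theorem}

\begin{proof}
For a subspace $\fa\subseteq\gg$, let $\nu(\fa)$ be the maximum of $\dim\fa x$ over $x\in\widehat X$. It is attained at a general point. Since $\widehat X$ spans $V$, we have $\nu(\fa)=0$ only for $\fa=0$.

Let $\fa\ne 0$. As $X$ is not a cone, no nonzero vector lies in all tangent spaces at smooth points of $\widehat X$. So we can find a smooth point $x\in\widehat X$ and a linear form $y$ vanishing on $T_x\widehat X$ such that $y(\fa x')\ne 0$ for general $x'\in\widehat X$. Put
$$
\fa'=\{A\in\fa\,:\,y\circ A=0\}.
$$
Then $\fa'x'\subseteq\fa x'\cap\Ker y$, whence $\nu(\fa')<\nu(\fa)$.

If $A\in\fa$ and $Ax=0$, then $A$ preserves $T_x\widehat X$. In this case $y\circ A$ lies in the annihilator of $T_x\widehat X$, which has dimension $c$. Hence $\dim\fa/\fa'\le\nu(\fa)+c$.

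Starting from $\nu(\gg)=r+1$ and iterating, we obtain
$$
\dim\gg\le\sum_{\nu=1}^{r+1}(\nu+c)=\frac{(r+1)(r+2+2c)}{2}.
$$
By Theorem~\ref{main}, the right side is at most $35t\cdot 38t/2=665t^2$.
\end{proof}

\begin{example}
The orders of growth in Theorems~\ref{main} and~\ref{dimbound} are optimal in $c$ and in $s$. For $c\ge 2$, the Segre variety $\PP^1\times\PP^c\subseteq\PP^{2c+1}$ is smooth, has codimension $c$, and is not a complete intersection. Here $r=c+1$ and $\dim\Lin(X)=c^2+2c+3$.

For $s\ge 0$ and $b\ge 2$, the quartic
$$
(x_1^2+\ldots+x_{s+2}^2)^2+y_1^4+\ldots+y_b^4=0
$$
is not a cone and has a singular locus of dimension $s$. It is preserved by $\mathrm{SO}_{s+2}$, so $r\ge s+1$ and $\dim\Lin(X)\ge\binom{s+2}{2}$.
\end{example}

\begin{remark}
We do not claim that the constants $35$ and $665$ are optimal. For hypersurfaces, infinitesimal automorphisms are linear syzygies of the Jacobian ideal. In that case a quadratic bound as in Theorem~\ref{dimbound} can also be derived from the Eisenbud--Green--Harris statement on Hilbert functions, which we do not use.
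\end{remark}

\section{Additive actions in small codimension}
\label{sec5}

Recall the Hassett--Tschinkel correspondence, see \cite[Theorem~2.14]{HT} and \cite[Section~2]{AZ}. Up to equivalence, additive actions on $n$-dimensional subvarieties spanning $\PP^N$ correspond to isomorphism classes of pairs $(R,W)$. Here $R=\KK\oplus\mm$ is a commutative local algebra of dimension $N+1$, and $W\subseteq\mm$ is an $n$-dimensional subspace generating $R$. The cone $\widehat X$ is the closure of $\KK^\times\exp(W)$ in $R$. Its tangent space at a point $g\in\KK^\times\exp(W)$ is $g(\KK\oplus W)$.

The action from Example~\ref{Xq} corresponds to the algebra $R_q=\KK\oplus W\oplus Z$ with $ww'=2q(w,w')$ and $\mm Z=0$.

\begin{theorem} \label{additive}
Assume that $n>2(c+s+1)$. Then $X$ admits an additive action if and only if, in suitable coordinates, $X$ is a complete intersection
$$
x_0z_1=q_1(w_1,\ldots,w_n),\quad\ldots,\quad x_0z_c=q_c(w_1,\ldots,w_n)
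$$
with linearly independent quadratic forms $q_i$. The action is unique up to equivalence if and only if $X$ is not a cone.
\end{theorem}

In the next three lemmas we fix a pair $(R,W)$ such that $n>2(c+s+1)$ and $W$ contains no nonzero ideal of $R$. Let $x_0\colon R\to\KK$ be the projection with kernel $\mm$, and let $k$ be the largest integer with $\mm^k\ne 0$. Then $k\ge 2$, $W+\mm^2=\mm$, and $W\cap\mm^k=0$.

\begin{lemma} \label{limit}
Let $0\ne v\in W$ satisfy $v^2=0$ and $vW\subseteq\mm^k$. Then $[v]\in X$. If $X$ is smooth at $[v]$, then
$$
T_v\widehat X=\KK\oplus W_v\oplus vW,\qquad\text{where }W_v=\{w\in W\,:\,vw=0\}.
$$
\end{lemma}

\begin{proof}
For $\varepsilon\ne 0$ the point $v+\varepsilon=\varepsilon\exp(v/\varepsilon)$ lies in $\widehat X$. The tangent space $(v+\varepsilon)(\KK\oplus W)$ at this point contains $v+\varepsilon$ and $\varepsilon v$, hence $1$. It also contains $W_v$ and the vectors $vw+\varepsilon w$ with $w\in W$. Letting $\varepsilon$ tend to zero, we see that $v\in\widehat X$ and that $T_v\widehat X$ contains $\KK$, $W_v$, and $vW$. Their sum is direct because $W\cap\mm^k=0$, and so it has dimension $n+1$.
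\end{proof}

\begin{lemma} \label{cube}
We have $\mm^3=0$.
\end{lemma}

\begin{proof}
Suppose that $k\ge 3$. Choose a linear form $\lambda$ on $R$ that vanishes on $\KK\oplus W$ but not on $\mm^k$. Then $F(x)=\lambda(x^k)$ is a nonzero form on $\mm$. It factors through $\mm/D$, where
$$
D=\{x\in\mm\,:\,\lambda(x\mm^{k-1})=0\}\supseteq\mm^2.
$$
Put $p=\dim\mm/D$, so that $p\le\dim\mm^{k-1}/\mm^k$. The polynomial
$$
x_0^k\,\lambda\bigl(\log(1+x/x_0)\bigr)=\sum_{i=1}^k\frac{(-1)^{i-1}}{i}\,x_0^{k-i}\lambda(x^i),\qquad x\in\mm,
$$
vanishes on $\widehat X$. Hence $F$ vanishes on $\widehat X\cap\mm$. We estimate $p$ from both sides.

First we show that $p\ge n-c-s$. Every component of $\widehat X\cap\mm$ has dimension $n$, and $n-1>c+s$. By Lemma~\ref{tang}, a component has a dense open conical subset $B$ along which $\widehat X$ is smooth and transversal to $\mm$. The projection $\pi\colon B\to\mm/D$ is not dominant, since $F$ vanishes on its image. So its fibre $\Phi$ over a general point of the image has dimension at least $n-p+1$. Take a nonzero linear form on $\mm/D$ that vanishes on the tangent space to the image at this point, and lift it to a form $f$ on $R$ with $f(1)=0$.

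For $b\in\Phi$, the form $f$ vanishes on $T_bB=T_b\widehat X\cap\mm$. Thus $f+\mu(b)x_0$ vanishes on $T_b\widehat X$, where $\mu$ is a regular function on $\Phi$. Choose a level set $\Phi'$ of $\mu$ with $\dim\Phi'\ge\dim\Phi-1$. A single hyperplane is tangent to $X$ along the image of $\Phi'$ in $\PP(R)$. If $\pi(B)=0$, then $\Phi=B$ and this image has dimension at least $n-2>c+s$, contrary to Lemma~\ref{tang}. Otherwise $\pi(\Phi)\ne 0$, so $\Phi'$ maps to $\PP(R)$ injectively, and Lemma~\ref{tang} gives $n-p\le c+s$.

Now we show that $p\le c+s+1$. Choose $w\in W$ with $F(w)\ne 0$, and put
$$
U=\{v\in\mm^{k-1}\cap W\,:\,vw=0\}.
$$
Then $\dim U\ge\dim\mm^{k-1}-c-\dim\mm^k\ge p-c$. Since $2k-2>k$, Lemma~\ref{limit} applies to every nonzero $v\in U$. If $X$ were smooth at $[v]$, then $\widehat X\cap\mm$ would be smooth at $v$, with $w$ as a tangent vector. It would then contain a formal arc $v+\varepsilon w+\ldots$ As $v\in\mm^2$, the value of $F$ on this arc is $\varepsilon^kF(w)+\ldots\ne 0$, which is impossible. So $\PP(U)\subseteq\Sing X$, and $p-c\le s+1$.

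Together the two estimates give $n\le 2c+2s+1$, a contradiction.
\end{proof}

Thus $\mm=W\oplus\mm^2$. So $R=R_q$ and $X=X_q$, where $Z=\mm^2$ and $q(w)=w^2/2$.

\begin{lemma} \label{regular}
The subscheme $S\subseteq\PP(W)$ given by $q=0$ has codimension $c$.
\end{lemma}

\begin{proof}
The equations~(\ref{eqXq}) hold on $X$. Together with Lemma~\ref{limit}, this shows that $S=X\cap\PP(W)$ as sets. The one-dimensional torus acting on $\KK,W,Z$ with weights $0,1,2$ preserves $X$. Let $[v]\in S$ be a smooth point of $X$. Near $[v]$, the fixed point set of the torus on $X$ is $S$. This set is smooth, and by Lemma~\ref{limit} its tangent space is $W_v/\KK v$. But $W_v/\KK v$ is also the Zariski tangent space of the scheme $S$. Therefore the scheme $S$ is smooth outside $\Sing X$.

Let $S'\subseteq\PP^{m-1}$ be the section of $S$ by $s+1$ general hyperplanes. It is smooth and is cut out by $c$ quadrics, and $m-1\ge 2c$. Hence $S'$ is connected and has dimension at least $c$. By (D), it is a complete intersection of hypersurfaces of degrees $d_1,\ldots,d_b$, where $b\le c$.

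The forms $q_i$ give $c$ sections generating the twisted conormal bundle $\bigoplus_i\CO_{S'}(2-d_i)$. Since $\dim S'\ge c$, the bundle $\CO_{S'}(1)$ is not generated by $c$ sections. So all $d_i\ge 2$, and $S'$ lies on at most $b$ independent quadrics. On the other hand, $q_1,\ldots,q_c$ stay independent on a general subspace of $W$ of dimension $m\ge c$, because such a subspace contains $c$ general vectors. Thus $b=c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{additive}]
A variety with the given equations is $X_q$, so it has an additive action. Conversely, let an additive action on $X$ be given by a pair $(R,W)$, and let $J$ be the largest ideal of $R$ contained in $W$. Since $\exp(w+J)=\exp(w)+J$, the variety $X$ is the cone with vertex $\PP(J)$ over the variety $X'$ of the pair $(R/J,W/J)$. Passing to $X'$ preserves $c$ and lowers both $n$ and $s$ by $\dim J$. So the inequality $n>2(c+s+1)$ persists. By Lemmas~\ref{cube} and~\ref{regular} and Example~\ref{Xq}, the variety $X'$ is a complete intersection of the form~(\ref{eqXq}). The same equations define $X$.

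Suppose that $X$ is not a cone. Then $J=0$ for every additive action, so every action comes from a pair $(R_q,W)$. The map $q$ is the second fundamental form of $X$ at $[1:0:0]$. Up to linear isomorphisms of the source and the target, it is therefore the second fundamental form at every point of the open orbit. The open orbits of two actions intersect. Hence their pairs are isomorphic, and the actions are equivalent.

Suppose that $X=X_q$ is a cone. A nonzero vector $(u_0,u,u')\in\KK\oplus W\oplus Z$ from its vertex lies in all tangent spaces, that is,
$$
u'+u_0q(w)=2q(w,u)\qquad\text{for all }w\in W.
$$
Thus $u_0=0$, $u'=0$, and $q(W,u)=0$. Since $n(n-1)/2>c$, there is a linear form $f$ on $W$ such that $f(u)=0$ and $f^2\notin\langle q_1,\ldots,q_c\rangle$. Define a new multiplication on $\KK\oplus W\oplus Z$ by
$$
ww'=2q(w,w')+f(w)f(w')u,\qquad\mm Z=0.
$$
All triple products in $\mm$ vanish, so this is a local algebra, and $W$ generates it. The new pair again defines $X_q$, because $w\mapsto w+f(w)^2u/2$ is a bijection of $W$ preserving $q$. But now $\dim\mm^2=c+1$, whereas $\dim\mm^2=c$ in $R_q$. So $X$ has two non-equivalent additive actions.
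\end{proof}

\begin{example}
The strict inequality in Theorem~\ref{additive} is necessary. The Grassmannian $\mathrm{Gr}(2,5)\subseteq\PP^9$ and the ten-dimensional spinor variety in $\PP^{15}$ are smooth, admit additive actions, and satisfy $n=2c=2(c+s+1)$. Their degrees are $5$ and $12$, so they are not complete intersections of quadrics.
\end{example}

\begin{example}
The coefficient $2$ of $s$ cannot be lowered either. Take
$$
R=\KK[e_1,\ldots,e_a]/(e_ie_j,\ e_i^3-e_j^3\,;\ i\ne j),\qquad
W=\langle e_1,\ldots,e_a,e_1^2,\ldots,e_a^2\rangle,
$$
where $a\ge 2$. This pair gives an additive action on the cubic
$$
x_0^2z-x_0(x_1y_1+\ldots+x_ay_a)+\frac13(x_1^3+\ldots+x_a^3)=0,
$$
cf.~\cite{Ba}. Its singular locus is the subspace $x_0=x_1=\ldots=x_a=0$. So $c=1$, $s=a$, and $n=2s$.
\end{example}

\end{document}
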